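\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The Nehari theorem for distinct Hardy spaces]
{An elementary proof of the Nehari theorem for distinct Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le\'snik's general Nehari theorem, which describes the bounded Hankel operators between Hardy spaces built on two rearrangement invariant spaces. The proof rests on outer functions, the Hahn--Banach theorem and the M.~Riesz theorem. It uses neither Banach envelopes nor the theory of Calder\'on--Lozanovskii spaces, and it makes the Fatou assumption unnecessary. An example shows that the theorem fails if its two alternative hypotheses are both omitted.
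\end{abstract}
\keywords{Hankel operator, Nehari theorem, rearrangement invariant spaces, Hardy spaces, pointwise multipliers}
\subjclass[2020]{47B35, 46E30, 30H10}
\maketitle

\section{Introduction}

A bounded function $a$ on the unit circle $\T$ generates on $H^2$ the Hankel operator
\[
H_a\colon f\mapsto P(aJf),
\]
where $P$ is the Riesz projection and $Jf(t)=t^{-1}f(t^{-1})$. The entries of its matrix depend only on the sum of the indices, and the converse is classical.

\medskip\noindent
{\bf Nehari theorem \cite{Neh57}.} {\it Every bounded operator on $H^2$ with a Hankel matrix equals $H_a$ for some $a\in L^\infty$, and $\|H_a\|=\dist_{L^\infty}(a,\overline{H^\infty})$.}
\medskip

Hankel operators between different Hardy spaces were studied by Tolokonnikov \cite{Tol87} and by Vol'berg and Tolokonnikov \cite{VT87}. Karlovich \cite{K04} extended the Nehari theorem to operators on a Hardy space $H[X]$ with $X$ rearrangement invariant. Le\'snik \cite[Theorem 5.5]{Le19} then treated operators from $H[X]$ to $H[Y]$, with the space of multipliers $M(X,Y)$ in the role of $L^\infty$. His main hypothesis is that either $X\odot M(X,Y)=Y$ and both spaces have the Fatou property, or the Boyd indices satisfy $\beta_X<\alpha_Y$.

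The proof in \cite{Le19} identifies the dual of the Hardy space over the quasi-Banach product $X\odot Y'$. It needs a factorization theorem and a density lemma for that space, both of which it develops, and Lozanovskii's factorization and duality theorems. In addition, the first case uses the uniqueness theorem for the Calder\'on--Lozanovskii construction, and the second uses Banach envelopes and the Boyd theorem for quasi-Banach spaces.

Our aim is to prove the same theorem without these tools. We regard a Hankel matrix as a functional on analytic polynomials and extend it to trigonometric polynomials, keeping a bound on products. Such an extension is always given by a multiplier. Each hypothesis enters through a single inequality (Lemma \ref{key}): the first inequality comes from separating a convex set from a ball, the second from summing two geometric series.

Several ideas are borrowed. The use of analytic factorization followed by the Hahn--Banach theorem is the usual route to Nehari's theorem, also taken in \cite{K04,Le19}. Extension by composing with $P$ is suggested in \cite[Remark 5.7]{Le19}, where it is set aside because it does not directly give the lower norm estimate. For spaces with the Fatou property, Lemma \ref{key}(i) is a form of \cite[Lemma 5.2]{Le19}; see \cite{Sc10,KLM14} for related results. Our proof of it adapts a convexity device familiar from Maurey's factorization theorem \cite{Ma74}. The proof of Lemma \ref{key}(ii) is the method of Calder\'on \cite{Ca66} and Boyd \cite{Bo69}, applied to the two factors of a product separately.

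Section 2 fixes the notation and lists the textbook facts that we use. Section 3 contains two lemmas on representing functionals. In Section 4 we prove the theorem, and we close with an example which is not needed for the proof. Results of \cite{Le19} are numbered as in its arXiv version.

\section{Notions and notations}

Let $m$ be the normalized Lebesgue measure on $\T$; integrals without limits are taken over $\T$ with respect to $m$. We write $\chi_n(t)=t^n$, $\langle f,g\rangle=\int f\bar g$ and $\hat f(n)=\langle f,\chi_n\rangle$. The trigonometric and the analytic polynomials are denoted by $\cP$ and $\cP_A$, and $\one_G$ is the indicator of a set $G$.

As in \cite{Le19}, a Banach function space (B.f.s.) is a Banach space $E\supset L^\infty$ of measurable functions such that $|g|\le|f|$, $f\in E$ imply $g\in E$ and $\|g\|_E\le\|f\|_E$, and such that $0\le f_n\uparrow f\in E$ implies $\|f_n\|_E\to\|f\|_E$. It is rearrangement invariant (r.i.) if membership and norm depend only on the non-increasing rearrangement $f^*$. In that case $E\subset L^1$, and the K\"othe dual $E'$, normed by $\|g\|_{E'}=\sup\{\int|fg|:\|f\|_E\le1\}$, is again an r.i. B.f.s. We have
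\begin{equation}\label{norming}
\|f\|_E=\sup\Big\{\int|fg|:\|g\|_{E'}\le1\Big\},\qquad f\in E,
\end{equation}
see \cite[Proposition 1.b.18]{LT79}. A separable $E$ is order continuous, that is, dominated a.e. convergence in $E$ implies norm convergence. The Hardy space $H[E]$ consists of those $f\in E$ with $\hat f(n)=0$ for $n<0$, and $\overline{H[E]}$ consists of their complex conjugates.

When dealing with rearrangements we identify $\T$ with $[0,1)$ and extend functions by zero to $[1,\infty)$. We use the inequalities
\begin{equation}\label{rearr}
(f+g)^*(2s)\le f^*(s)+g^*(s),\qquad (fg)^*(2s)\le f^*(s)g^*(s),
\end{equation}
and Ryff's theorem: $|f|=f^*\circ\tau$ a.e. for some measure preserving map $\tau\colon\T\to(0,1)$ \cite[Chapter 2, Theorem 7.5]{BS88}. With $D_\lambda f(s)=f(\lambda s)$, the Boyd indices of $E$ are
\[
\alpha_E=\lim_{\lambda\to\infty}\frac{\log\|D_\lambda\|_{E\to E}}{\log(1/\lambda)},\qquad
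\beta_E=\lim_{\lambda\to0}\frac{\log\|D_\lambda\|_{E\to E}}{\log(1/\lambda)}.
\]
They satisfy $0\le\alpha_E\le\beta_E\le1$, $\alpha_{E'}=1-\beta_E$ and $\beta_{E'}=1-\alpha_E$ \cite[Chapter II, \S4]{KPS82}, and are called nontrivial if both lie in $(0,1)$. The projection $P$ is bounded on $L^r$ for $1<r<\infty$ (M.~Riesz), and on every $E$ with nontrivial indices \cite{Bo69,LT79}. The latter fact is needed only to know that multipliers generate bounded operators.

The Fej\'er means $\sigma_nf$ of $f\in E$ belong to $\cP$, and to $\cP_A$ if $f\in H[E]$. They are averages of rotations of $f$, so \eqref{norming} and Fubini's theorem give
\begin{equation}\label{fejer}
\|\sigma_nf\|_E\le\|f\|_E.
\end{equation}
If $f$ is bounded, then $\sigma_nf\to f$ boundedly a.e. For separable $E$, order continuity shows that this convergence holds in norm and that $L^\infty$ is dense in $E$. By \eqref{fejer} we then have $\sigma_nf\to f$ for all $f\in E$, so $\cP_A$ is dense in $H[E]$.

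\emph{From now on $X\subset Y$ are r.i. B.f. spaces, $X$ is separable, and $Y$ has nontrivial Boyd indices.} The space $M=M(X,Y)$ consists of all $g$ with $gX\subset Y$, and $\|g\|_M=\sup\{\|gu\|_Y:\|u\|_X\le1\}$. The equality $X\odot M=Y$, which in \cite{Le19} includes equivalence of norms, provides a constant $K$ such that
\begin{equation}\label{fact}
\|y\|_Y\le1\ \Longrightarrow\ y=ug\ \text{ for some $u,g$ with }\|u\|_X\le1,\ \|g\|_M\le K.
\end{equation}
For $h\in L^\infty$ we put
\begin{align*}
N(h)&=\inf\{\|u\|_X\|v\|_{Y'}: u,v\ge0,\ |h|\le uv\},\\
\|h\|_{M'}&=\sup\Big\{\int|hg|:\|g\|_M\le1\Big\}.
\end{align*}
The second expression is a seminorm. Since $\int|guv|\le\|gu\|_Y\|v\|_{Y'}$, we have
\begin{equation}\label{holder}
\|uv\|_{M'}\le N(uv)\le\|u\|_X\|v\|_{Y'},\qquad u,v\in L^\infty.
\end{equation}

\section{Preliminaries}

\begin{lemma}\label{RN}
Let $\ell$ be a linear functional on real or complex $L^\infty$ with $|\ell(v)|\le\|v\|_{Y'}$. Then $\ell(v)=\int yv$ for some $y\in L^1$, and $\int|yv|\le\|v\|_{Y'}$ for all $v\in Y'$.
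\end{lemma}

\begin{proof}
As $\alpha_{Y'}>0$, we have $\|\one_G\|_{Y'}\to0$ when $m(G)\to0$. Hence $G\mapsto\ell(\one_G)$ is an absolutely continuous measure. Its density $y$ represents $\ell$ on simple functions, and therefore on $L^\infty$. The last inequality follows for bounded $v$ by changing the argument of $v$, and for all $v$ by monotone convergence.
\end{proof}

\begin{lemma}\label{mult}
Let $\ell$ be a linear functional on $\cP$ such that
\begin{equation}\label{prod}
|\ell(pq)|\le C\|p\|_X\|q\|_{Y'},\qquad p,q\in\cP.
\end{equation}
Then there is $d\in M$ with $\|d\|_M\le C$ and $\ell(p)=\int dp$ for $p\in\cP$.
\end{lemma}

\begin{proof}
Taking $p=1$, we see that $\ell$ is bounded in the norm of $Y'$. By the Hahn--Banach theorem and Lemma \ref{RN}, it is represented by some $d\in L^1$. Apply \eqref{prod} to the Fej\'er means of bounded functions $u,v$. By \eqref{fejer} and dominated convergence, $|\int duv|\le C\|u\|_X\|v\|_{Y'}$. Changing the argument of $v$ and using monotone convergence, we get $\int|duv|\le C\|u\|_X\|v\|_{Y'}$ for all $u\in X$, $v\in Y'$. So, by \eqref{norming}, $\|du\|_Y\le C\|u\|_X$ whenever $du$ is bounded.

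For arbitrary $u\in X$, the functions $u_n=u\one_{\{|du|\le n\}}$ tend to $u$ in $X$ by order continuity. Thus $(du_n)$ is a Cauchy sequence in $Y$. Its limit is $du$, and $\|du\|_Y\le C\|u\|_X$.
\end{proof}

\begin{remark}
The general Brown--Halmos theorem (\cite[Theorem 4.2]{Le19}, extended in \cite{KS19}) follows at once. Let $A\colon H[X]\to H[Y]$ be bounded with $\langle A\chi_j,\chi_k\rangle=a_{k-j}$, and put $\ell(\chi_n)=a_{-n}$. For $p,q\in\cP$ and large $n$ we have $\ell(p\bar q)=\langle A(\chi_np),\chi_nq\rangle$, so \eqref{prod} holds with $C=\|A\|$. Hence $\hat d(n)=a_n$ for all $n$, $\|d\|_M\le\|A\|$, and $Af=P(df)$ by the density of $\cP_A$.
\end{remark}

\section{Hankel operators}

We first express the boundedness of a Hankel matrix in terms of $N$.

\begin{lemma}\label{outer}
Suppose that a bounded operator $A\colon H[X]\to H[Y]$ satisfies
\begin{equation}\label{hankel}
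\langle A\chi_j,\chi_k\rangle=a_{j+k+1},\qquad j,k\ge0.
\end{equation}
Then the linear functional $\Lambda$ on $\cP_A$ given by $\Lambda(\chi_n)=a_{n+1}$ satisfies
\[
|\Lambda(h)|\le\|A\|\,N(h),\qquad h\in\cP_A.
\]
\end{lemma}

\begin{proof}
For $p,q\in\cP_A$, condition \eqref{hankel} gives $\Lambda(pq)=\int (Ap)(t)\,q(\bar t)\,dm(t)$, whence
\begin{equation}\label{form}
|\Lambda(pq)|\le\|A\|\,\|p\|_X\|q\|_{Y'}.
\end{equation}
Extend $\Lambda$ to $H^\infty$ by $\Lambda(h)=\int (A\chi_0)(t)\,h(\bar t)\,dm(t)$. By \eqref{fejer} and dominated convergence, \eqref{form} remains true for $p,q\in H^\infty$.

Let $|h|\le uv$ and $0<\varepsilon<1$. Let $F$ be the outer function with modulus $\min\{u+\varepsilon,1/\varepsilon\}$. Then $F$ and $1/F$ belong to $H^\infty$, and $|h/F|\le v+\varepsilon\|h\|_\infty$. Applying \eqref{form} to $F$ and $h/F$, we obtain
\[
|\Lambda(h)|\le\|A\|\,\|u+\varepsilon\|_X\,\big\|v+\varepsilon\|h\|_\infty\big\|_{Y'}.
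\]
It remains to let $\varepsilon\to0$.
\end{proof}

The next lemma is the only place where the two alternative hypotheses are used. We prove it after the theorem.

\begin{lemma}\label{key}
\textup{(i)} If \eqref{fact} holds, then $N(h)\le K\|h\|_{M'}$ for all $h\in L^\infty$.

\textup{(ii)} If $\beta_X<\alpha_Y$, then there is a constant $K=K(X,Y)$ such that $N(Ph)\le KN(h)$ for all $h\in\cP$.
\end{lemma}

\begin{theorem}[General Nehari theorem]\label{main}
Let $X\subset Y$ be r.i. B.f. spaces, with $X$ separable and $Y$ having nontrivial Boyd indices. Assume that
\[
\textup{(i)}\ \ X\odot M(X,Y)=Y\qquad\text{or}\qquad\textup{(ii)}\ \ \beta_X<\alpha_Y.
\]
A bounded linear operator $A\colon H[X]\to H[Y]$ satisfies \eqref{hankel} for a sequence $(a_n)_{n>0}$ if and only if $A=H_a$ for some $a\in M=M(X,Y)$ with $\hat a(n)=a_n$ for $n>0$. In this case
\[
K^{-1}\dist_M(a,\overline{H[M]})\le\|H_a\|_{H[X]\to H[Y]}\le\|P\|_{Y\to Y}\dist_M(a,\overline{H[M]}),
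\]
where the constant $K$ of Lemma \ref{key} depends only on $X$ and $Y$.
\end{theorem}

\begin{proof}
If $a\in M$, then $\|H_a\|\le\|P\|_{Y\to Y}\|a\|_M$ and $\langle H_a\chi_j,\chi_k\rangle=\hat a(j+k+1)$. Since $\cP_A$ is dense in $H[X]$, a bounded operator is determined by its matrix. So the symbols in $M$ that generate $H_a$ are exactly the elements of $a+\overline{H[M]}$, and the infimum of their norms is $\dist_M(a,\overline{H[M]})$. This proves sufficiency and the upper estimate. It remains to find, for $A$ satisfying \eqref{hankel}, a function $a\in M$ with $\hat a(n)=a_n$ for $n>0$ and $\|a\|_M\le K\|A\|$.

We extend the functional $\Lambda$ of Lemma \ref{outer} to a functional $\ell$ on $\cP$. In case (i), Lemmas \ref{outer} and \ref{key} give $|\Lambda(h)|\le K\|A\|\,\|h\|_{M'}$ on $\cP_A$, and we take a Hahn--Banach extension with the same bound. In case (ii) we take $\ell=\Lambda\circ P$, and the same lemmas give $|\ell(h)|\le K\|A\|N(h)$. In both cases \eqref{holder} yields
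\[
|\ell(pq)|\le K\|A\|\,\|p\|_X\|q\|_{Y'},\qquad p,q\in\cP.
\]
By Lemma \ref{mult}, $\ell$ is represented by some $d\in M$ with $\|d\|_M\le K\|A\|$. Put $a(t)=t\,d(\bar t)$. Then $\|a\|_M=\|d\|_M$ by rearrangement invariance, and $\hat a(n)=\ell(\chi_{n-1})=a_n$ for $n>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
(i) We may assume that $N(h)>0$. Consider the nonempty set
\[
W=\{v\in L^\infty: v\ge0,\ |h|\le uv\text{ for some }u\ge0\text{ with }\|u\|_X\le1\}.
\]
It is convex. Indeed, if $|h|\le u_0v_0$ and $|h|\le u_1v_1$, then for $0<\theta<1$ the arithmetic--geometric mean inequality gives
\[
|h|\le(u_0v_0)^{1-\theta}(u_1v_1)^\theta\le\big((1-\theta)u_0+\theta u_1\big)\big((1-\theta)v_0+\theta v_1\big).
\]
In real $L^\infty$ with the norm of $Y'$, the set $W$ misses the open ball of radius $N(h)$ centred at $0$. Hence some functional of norm one is at least $N(h)$ on $W$. Represent it by a function $y$ as in Lemma \ref{RN}. Since the elements of $W$ are nonnegative, we may replace $y$ by $|y|$. If $u\in X$ is bounded below by a positive constant, then $\|u\|_X|h|/u\in W$, so
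\begin{equation}\label{sep}
N(h)\le\|u\|_X\int|h|\,\frac yu.
\end{equation}

By \eqref{norming}, $y_n=\min\{y,n\}$ lies in the unit ball of $Y$. Use \eqref{fact} to write $y_n=u_ng_n$ with $u_n,g_n\ge0$, $\|u_n\|_X\le1$ and $\|g_n\|_M\le K$. For $\delta>0$ we have $y/(u_n+\delta)\le g_n+(y-y_n)/\delta$. Thus \eqref{sep} with $u=u_n+\delta$ gives
\[
N(h)\le(1+\delta\|1\|_X)\Big(K\|h\|_{M'}+\frac1\delta\int|h|(y-y_n)\Big).
\]
Let $n\to\infty$ and then $\delta\to0$.

(ii) We have $\alpha_{Y'}>0$ and $\beta_X+\beta_{Y'}=1+\beta_X-\alpha_Y<1$. Choose $\eta$ and $\rho$ with
\[
0<\eta<\alpha_{Y'},\qquad \beta_X+\beta_{Y'}<\rho<1,
\]
and put $w_j=2^{j\rho}$ for $j<0$ and $w_j=2^{j\eta}$ for $j\ge0$. Let $C$ be the larger of the norms of $P$ on $L^{1/\rho}$ and $L^{1/\eta}$.

Write $|h|=h^*\circ\tau$ and fix $s\in(0,1)$. For $j\in\Z$, the function $h_j=h\one_{\{2^js\le\tau<2^{j+1}s\}}$ is bounded by $h^*(2^js)$ and is supported on a set of measure at most $2^js$. Since $h=\sum_jh_j$, \eqref{rearr} and Chebyshev's inequality give
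\begin{align*}
(Ph)^*(2s)&\le s^{-\rho}\Big\|P\sum_{j<0}h_j\Big\|_{1/\rho}+s^{-\eta}\Big\|P\sum_{j\ge0}h_j\Big\|_{1/\eta}\\
&\le C\sum_{j\in\Z}w_jh^*(2^js).
\end{align*}
Now let $|h|\le uv$ with $u\in X$, $v\in Y'$. Replace $s$ by $s/2$, use \eqref{rearr} again, and shift the index, noting that $w_{j+2}\le4w_j$. We get
\begin{equation}\label{calderon}
(Ph)^*\le4C\sum_{j\in\Z}w_j\,(D_{2^j}u^*)(D_{2^j}v^*).
\end{equation}

Let $\xi_j$ and $\zeta_j$ be the norms of $D_{2^j}$ on $X$ and $Y'$, and put $\varepsilon_j=(w_j\xi_j\zeta_j)^{1/2}$. By the definition of the Boyd indices, $|j|^{-1}\log_2\varepsilon_j^2$ tends to $\beta_X+\beta_{Y'}-\rho<0$ as $j\to-\infty$, and to $\eta-\alpha_X-\alpha_{Y'}<0$ as $j\to+\infty$. Hence $S=\sum_j\varepsilon_j<\infty$. The functions
\[
U=\sum_{j\in\Z}\frac{\varepsilon_j}{\xi_j}D_{2^j}u^*,\qquad
V=\sum_{j\in\Z}\frac{\varepsilon_j}{\zeta_j}D_{2^j}v^*
\]
satisfy $\|U\|_X\le S\|u\|_X$ and $\|V\|_{Y'}\le S\|v\|_{Y'}$. The sum in \eqref{calderon} is the diagonal part of the product $UV$, so $(Ph)^*\le4C\,UV$. By Ryff's theorem, $|Ph|\le4C(U\circ\tau_1)(V\circ\tau_1)$ for a measure preserving $\tau_1$. Therefore $N(Ph)\le4CS^2\|u\|_X\|v\|_{Y'}$, and we can take $K=4CS^2$.
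\end{proof}

\begin{remark}
In case (i) the constant $K$ is the factorization constant of \eqref{fact}. In particular $K=1$ for $X=Y$, and for $X=Y=L^2$ we recover Nehari's equality. In case (ii) the symbol constructed above is $a=\chi_1A\chi_0$.
\end{remark}

Finally we show that some hypothesis such as (i) or (ii) is needed, even for $Y=L^2$.

\begin{example}
Put $\delta_n=4^{-n^2}$ and define $X$ by the norm
\[
\|f\|_X=\|f\|_2+\sum_{n\ge1}n^3\delta_n^{-1/2}\int_0^{\delta_n}f^*(s)\,ds.
\]
This is an r.i. B.f.s. contained in $L^2$. It is order continuous by dominated convergence, hence separable. If $m(G)=4^{-k(k+1)}$ with $k\ge1$, then
\[
\frac{\|\one_G\|_X}{\|\one_G\|_2}=1+\sum_{n\ge1}n^32^{-|n^2-k(k+1)|}\le1+\sum_{n\ge1}n^32^{-n}=27.
\]
Testing a multiplier on such sets $G$, contained in its level sets, shows that $M(X,L^2)=L^\infty$.

Let $r_n=1-\delta_n$ and $\kappa_n=(1-r_n\chi_1)^{-1}$, so that $1/2\le\delta_n\|\kappa_n\|_2^2\le1$. The Poisson kernel at $r_n$ has integral $1$ and is at most $2/\delta_n$. Hence, for $f\in H[X]$,
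\[
|f(r_n)|\le\frac2{\delta_n}\int_0^{\delta_n}f^*(s)\,ds\le2n^{-3}\delta_n^{-1/2}\|f\|_X.
\]
Thus $Af=\sum_nn\delta_nf(r_n)\kappa_n$ defines an operator from $H[X]$ to $H^2$ of norm at most $2\sum_nn^{-2}$. It has the Hankel matrix $\langle A\chi_j,\chi_k\rangle=\sum_nn\delta_nr_n^{j+k}$. On the other hand, $\langle Af,f\rangle=\sum_nn\delta_n|f(r_n)|^2$, so $\langle A\kappa_n,\kappa_n\rangle\ge\frac n2\|\kappa_n\|_2^2$ for every $n$. Consequently $A$ has no symbol in $L^\infty=M(X,L^2)$.
\end{example}

Le\'snik asked whether the Banach envelope of $H[Z]$ is the Hardy space over the Banach envelope of $Z$, for every separable r.i. quasi-Banach function space $Z\subset L^1$ \cite[Question 5.8]{Le19}. He observed that this identity for $Z=X\odot Y'$ would yield the Nehari theorem for the pair $X,Y$ \cite[Remark 5.7]{Le19}. Combined with that observation, the example shows that the answer is negative.

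\end{document}
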